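\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\env}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cp}{\rtimes_r\Gamma}

\title{Maximal ideals of reduced twisted crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any twisted action of a discrete group $\Gamma$ on a unital $C^*$-algebra $A$, we parametrize the maximal ideals of $A\cp$ by pairs: a maximal invariant ideal of $A$, and a maximal invariant ideal in a bundle of twisted group algebras of amenable subgroups. Amrutam, Hirshberg and Seth showed that the first datum suffices for $C(X)$-algebras when $C(X)\cp$ is simple. We determine exactly which $\Gamma$-simple algebras can take the place of $C(X)$. For separable algebras and countable groups, they are those having an irreducible representation with $C^*$-simple stabilizer. We also show that simplicity of a crossed product does not imply Powers averaging, by constructing a simple twisted group $C^*$-algebra with more than one trace.
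\end{abstract}
\maketitle

Let $\Gamma$ be a discrete group. A \emph{$\Gamma$-algebra} is a nonzero unital $C^*$-algebra $A$ with a twisted action $(\alpha,u)$ of $\Gamma$, where the cocycle $u$ may take arbitrary unitary values. Its reduced twisted crossed product is written $A\cp$. We call $A$ \emph{$\Gamma$-simple} if its only invariant ideals are $0$ and $A$. As in \cite{AHS}, $I_{\max}(A,\Gamma)$ and $I_{\max}(A\cp)$ are the sets of maximal proper invariant ideals of $A$ and of maximal proper ideals of $A\cp$, and
\[
\iota(I)=\ker\bigl(A\cp\to(A/I)\cp\bigr),\qquad \res(J)=J\cap A .
\]
We say that $A$ has the \emph{maximal ideal property} if $\iota$ and $\res$ are mutually inverse bijections between these two sets. Amrutam, Hirshberg and Seth \cite[Theorem~1]{AHS} proved this property when the cocycle is scalar and the center of $A$ contains an invariant unital subalgebra $C(X)$ whose untwisted reduced crossed product is simple. The case in which $X$ is a point goes back to \cite{BKKO,BryderKennedy}.

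Our first theorem describes the maximal ideals with no hypothesis on the action. For a $\Gamma$-algebra $C$, let $\env(C)$ be its injective envelope and $\Omega(C)$ the spectrum of the center of $\env(C)$. Let $M(C)\subseteq\env(C)\cp$ be the closed span of those elements $a\lambda_s$, with $a\in\env(C)$ and $s\in\Gamma$, which commute with $\env(C)$. This is a $C(\Omega(C))$-algebra on which $\Gamma$ acts by conjugation. We write $\partial_F\Gamma$ for the Furstenberg boundary.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a discrete group and let $A$ be a $\Gamma$-algebra.
\begin{enumerate}
\item The map $\res$ sends $I_{\max}(A\cp)$ onto $I_{\max}(A,\Gamma)$, and every maximal ideal $J$ contains $\iota(J\cap A)$.
\item Let $I\in I_{\max}(A,\Gamma)$. Then $(A/I)\otimes C(\partial_F\Gamma)$ has a unique maximal invariant ideal; let $Q_I$ be the quotient. The fibers of $M(Q_I)$ are twisted group $C^*$-algebras of amenable subgroups of $\Gamma$. Each maximal invariant ideal of $M(Q_I)$ lies in a unique maximal ideal of $\env(Q_I)\cp$, and pulling the latter back to $A\cp$ gives a bijection
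\[
I_{\max}(M(Q_I),\Gamma)\longrightarrow\{J\in I_{\max}(A\cp):J\cap A=I\}.
\]
\item The ideal $\iota(I)$ is maximal if and only if $M(Q_I)$ is $\Gamma$-simple. Thus $A$ has the maximal ideal property if and only if every $M(Q_I)$ is $\Gamma$-simple.
\end{enumerate}
\end{theorem}

The second theorem identifies the algebras which can replace $C(X)$ in \cite{AHS}. Given a $\Gamma$-algebra $C$, a \emph{$C$-algebra} is a $\Gamma$-algebra $A$ which contains $C$ unitally, is generated by $C$ and $C'\cap A$, and whose automorphisms $\alpha_s$ extend those of $C$. The two cocycles may differ. For $C=C(X)$, these are the unital $C(X)$-algebras with a compatible twisted action.

The \emph{double} $C^\Delta$ is the $C^*$-algebra generated by left and right multiplication by $C$ on $\bigoplus_{\pi\in\widehat C}\mathrm{HS}(H_\pi)$, where $\mathrm{HS}$ denotes the Hilbert--Schmidt operators. The \emph{inner stabilizer} $N_\xi$ of $\xi\in\Omega(C)$ consists of those $s$ for which $\alpha_s$ restricts to an inner automorphism of $p\env(C)$, for some central projection $p$ with $\xi(p)=1$. A subgroup of $\Gamma$ is \emph{confined} if some finite subset of $\Gamma\smallsetminus\{e\}$ meets all of its conjugates. The trivial group counts as $C^*$-simple.

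\begin{theorem}\label{thm:base}
Let $\Gamma$ be a discrete group and let $C$ be a $\Gamma$-simple $\Gamma$-algebra. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $C$-algebra has the maximal ideal property.
\item[(b)] $C^\Delta\cp$ is simple.
\item[(c)] No inner stabilizer $N_\xi$, $\xi\in\Omega(C)$, contains an amenable confined subgroup of $\Gamma$.
\end{enumerate}
These conditions hold whenever
\begin{enumerate}
\item[(d)] the group $\Gamma_\pi=\{s\in\Gamma:\pi\circ\alpha_s\cong\pi\}$ is $C^*$-simple for some irreducible representation $\pi$ of $C$.
\end{enumerate}
If $C$ is separable and $\Gamma$ is countable, then all four conditions are equivalent, and they imply that the GNS representation of a generic pure state satisfies \textup{(d)}.
\end{theorem}

The double of $C(X)$ is $C(X)$ with the trivial cocycle, so (b)$\Rightarrow$(a) contains \cite[Theorem~1]{AHS}. At the other extreme, the double of a simple algebra $C$ is $C\otimes_{\min}C^{\mathrm{op}}$.

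The closest earlier work is as follows. For $A=\mathbb C$ and trivial cocycle, Brix, Bruce, Li and Scarparo \cite{BBLS} described the maximal ideals by induction from a stabilizer of $\partial_F\Gamma$. Kennedy and Schafhauser \cite{KS} characterized the ideal intersection property of untwisted actions by means of a twisted partial system built from an injective envelope. Our $M(C)$ and $N_\xi$ are variants of that system and of their quasi-stabilizers, and Theorem~\ref{thm:main}(3), for an untwisted action on a $\Gamma$-simple algebra, is a variant of their criterion. They also showed that a condition of type (c) makes $C\cp$ itself simple, with a converse when a cohomological obstruction vanishes. Theorem~\ref{thm:base} needs no such assumption. For FC-hypercentral groups, see \cite{GU,KKS}. When $C$ is commutative, (b)$\Leftrightarrow$(c) is a form of a theorem of Kawabe \cite{Kawabe}, (d)$\Rightarrow$(b) is due to Ozawa \cite[Theorem~14]{Ozawa}, and (b)$\Rightarrow$(d) was recently proved for countable groups by Bray and Kennedy \cite{BrayKennedy} and, independently, by Boldrini (see \cite{Boldrini}). An example in \cite{BrayKennedy} shows that countability is needed.

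For a single algebra, the criterion in Theorem~\ref{thm:main}(3) cannot be replaced by a condition on stabilizers.

\begin{example}
Let $\mathbb Z^2=\langle s,t\rangle$ act on $A=C(\mathbb T)$, with $s$ acting trivially and $t$ by an irrational rotation $\theta$. Choose a scalar cocycle with $\lambda_t\lambda_s=e^{2\pi i\theta'}\lambda_s\lambda_t$. The crossed product is that of a rotation of $\mathbb T^2$, and it is simple exactly when $1,\theta,\theta'$ are rationally independent. Yet for every $\theta'$, all stabilizers equal $\langle s\rangle$ and all fibers of $M(Q_0)$ are $C(\mathbb T)$.
\end{example}

One might hope instead for an averaging criterion. Simplicity is equivalent to Powers averaging for groups \cite{Haagerup,Kennedy} and for minimal actions on compact spaces \cite{AU}. For untwisted actions of countable groups on $\Gamma$-simple algebras, Amrutam, Khosravi and Naghavi \cite{AKN} showed that generalized Powers averaging is equivalent to uniqueness of the equivariant pseudo-expectation. They left open whether simplicity forces these properties (see also \cite{GU}, and \cite{BO} for twisted group algebras). It does not. Below, $E$ is the canonical conditional expectation.

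\begin{theorem}\label{thm:example}
There are a countable locally finite group $\Gamma$ and a $2$-cocycle $\sigma\colon\Gamma\times\Gamma\to\{\pm1\}$ such that $A=C^*_r(\Gamma,\sigma)$ is a simple AF algebra with more than one tracial state. Moreover, there is an untwisted action of $\Gamma$ on $A$ for which $A\cp$ is simple, but has an equivariant conditional expectation onto $A$ other than $E$, and contains a unitary $w$ with $E(w)=0$ and
\[
\inf\Bigl\{\Bigl\|\sum_{j=1}^n a_j\lambda_{s_j}w\lambda_{s_j}^*a_j^*\Bigr\| : n\geq1,\ s_j\in\Gamma,\ a_j\in A,\ \sum_{j=1}^n a_ja_j^*=1\Bigr\}>0 .
\]
\end{theorem}

We do not give a group-theoretic test for simplicity of $C^*(\Gamma,\sigma)$ when $\Gamma$ is amenable. In that case, with $A=\mathbb C$, the algebra $M(Q_0)$ is $C^*(\Gamma,\sigma)$ itself.

We first collect the tools for the proofs. All inclusions are unital, and ideals are closed and two-sided unless stated otherwise.

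\subsection*{Twisted Crossed Products}
A twisted action consists of automorphisms $\alpha_s$ and unitaries $u(s,t)$ of $A$ such that $\alpha_e=\mathrm{id}$, $u(s,e)=u(e,s)=1$ and
\[
\alpha_s\alpha_t=\Ad u(s,t)\circ\alpha_{st},\qquad \alpha_r(u(s,t))\,u(r,st)=u(r,s)\,u(rs,t).
\]
The algebra $A\cp$ is generated by $A$ and unitaries $\lambda_s$ with $\lambda_sa\lambda_s^*=\alpha_s(a)$ and $\lambda_s\lambda_t=u(s,t)\lambda_{st}$. The expectation $E\colon A\cp\to A$ is faithful and vanishes on $A\lambda_s$ for $s\neq e$. We extend $\alpha_s$ to $A\cp$ as $\Ad\lambda_s$, so that all ideals of $A\cp$ are invariant. For a state $\varphi$ we put $s\varphi=\varphi\circ\alpha_s^{-1}$.

A state on a crossed product is \emph{supported} on a subgroup $K$ if it vanishes on $A\lambda_s$ for all $s\notin K$. Its translate by $t$ is then supported on $tKt^{-1}$. Reduced crossed products preserve inclusions, there is a canonical conditional expectation $A\cp\to A\rtimes_rK$, and full and reduced crossed products agree for amenable groups; see \cite{Exel}. Consequently, \emph{a state on the full crossed product which is supported on an amenable subgroup factors through the reduced crossed product.}

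\begin{definition}
An ideal $J$ of $A\cp$ is \emph{$E$-proper} if it is annihilated by a state supported on $\{e\}$.
\end{definition}

This says that the invariant ideal $\overline{E(J)}$ of $A$ is proper. For an invariant ideal $I$, faithfulness of the expectation shows that $J\subseteq\iota(I)$ if and only if $E(J)\subseteq I$. Also $\iota(I)\cap A=I$. Hence a maximal ideal is $E$-proper exactly when it equals $\iota(I)$ for some $I\in I_{\max}(A,\Gamma)$. If all maximal ideals are $E$-proper, then $A$ has the maximal ideal property: each $\iota(I)$ with $I\in I_{\max}(A,\Gamma)$ lies in a maximal ideal $\iota(I')$, and $I\subseteq I'$ forces $I=I'$.

\subsection*{The Furstenberg Boundary and Confined Subgroups}
Put $Y=\partial_F\Gamma$, and let $A_Y=A\otimes C(Y)$ carry the diagonal action and the cocycle $u\otimes1$. We use the following facts from \cite{KK,BKKO}. Each stabilizer $\Gamma_y$ is amenable, the fixed point set of each $s\in\Gamma$ is clopen, and $\Gamma$ is $C^*$-simple if and only if it acts freely on $Y$. For every probability measure $\mu$ on $Y$ and every $y\in Y$, there is a net with $t_i\mu\to\delta_y$. Applying this to the average of two measures, we can contract both to $\delta_y$ along the same net.

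The next lemma is the contraction argument of \cite{BKKO,BryderKennedy,AHS}.

\begin{lemma}\label{lem:contract}
Let $B'$ be $A_Y$ or $A_Y\cp$, let $\varphi_1,\varphi_2$ be states on $B'$, and let $y\in Y$. There is a net $(t_i)$ such that, for $k=1,2$, the states $t_i\varphi_k$ converge to a state $\psi_k$ with
\[
\psi_k(fbg)=f(y)\psi_k(b)g(y)\qquad(f,g\in C(Y),\ b\in B').
\]
If $B'=A_Y\cp$, then $\psi_k$ is supported on $\Gamma_y$.
\end{lemma}
\begin{proof}
Contract both restrictions to $C(Y)$ to $\delta_y$ and pass to a convergent subnet. Then $C(Y)$ lies in the multiplicative domain of $\psi_k$. If $sy\neq y$, take $f$ with $f(y)=1$ and $f(sy)=0$. For $a\in A_Y$ we get $\psi_k(a\lambda_s)=\psi_k(fa\lambda_s)=\psi_k(a\lambda_s\alpha_s^{-1}(f))=0$.
\end{proof}

\begin{lemma}\label{lem:confined}
Let $K\leq\Gamma$ be amenable, and let $F\subseteq\Gamma\smallsetminus\{e\}$ be a finite set meeting every conjugate of $K$. Then $F$ meets every $\Gamma_y$, $y\in Y$. Moreover, some finite set $T\subseteq K\smallsetminus\{e\}$ meets every $\Gamma_y$.
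\end{lemma}
\begin{proof}
Let $\mu$ be a $K$-invariant probability measure on $Y$. Given $y$, choose a net with $t_i\mu\to\delta_y$ and $t_iy\to y$. After passing to a subnet, a single $s\in F$ lies in every $t_iKt_i^{-1}$. It fixes each $t_i\mu$, hence fixes $y$. Its fixed point set is open, so it fixes $t_iy$ for large $i$. Then $t_i^{-1}st_i$ is a nontrivial element of $K\cap\Gamma_y$. Thus the fixed point sets of the elements of $K\smallsetminus\{e\}$ form an open cover of $Y$, and a finite subcover gives $T$.
\end{proof}

\subsection*{Injective Envelopes and Inner Stabilizers}
Hamana's envelope $\env(C)$ \cite{Hamana} is an injective, hence monotone complete, $C^*$-algebra containing $C$. It is \emph{rigid}: the only u.c.p.\ map $\env(C)\to\env(C)$ fixing $C$ is the identity. It is \emph{essential}: a u.c.p.\ map on $\env(C)$ which is completely isometric on $C$ is completely isometric. Automorphisms of $C$ extend uniquely, so a twisted action extends with the same cocycle. By essentiality, $\env(C)$ is $\Gamma$-simple whenever $C$ is.

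Let $Z$ be the center of $\env(C)$. The Kallman--Hamana decomposition (see \cite[Section~2]{KS}) provides, for each $s$, an $\alpha_s$-invariant projection $p_s\in Z$ with two properties. On $p_s\env(C)$, the automorphism $\alpha_s$ is implemented by a unitary $x_s$ of that algebra. In $(1-p_s)\env(C)$, no nonzero $x$ satisfies $xa=\alpha_s(a)x$ for all $a\in\env(C)$. We take $x_e=1$. Note that $N_\xi=\{s:\xi(p_s)=1\}$. The following is known (compare \cite{Zarikian}), and we include the short proof.

\begin{lemma}\label{lem:intertwine}
If $x\in\env(C)$ and $xc=\alpha_s(c)x$ for all $c\in C$, then $x\in Zx_s$. In particular, $x=p_sx$.
\end{lemma}
\begin{proof}
By rigidity, unitaries commuting with $C$ are central, so $C'\cap\env(C)=Z$. Assume $\|x\|\leq1$. The element $z=x^*x$ commutes with $C$, so it is central. The u.c.p.\ map $a\mapsto x^*\alpha_s(a)x+(1-z)a$ fixes $C$, whence $x^*\alpha_s(a)x=za$ for all $a\in\env(C)$. Expanding $d^*d$ for $d=\alpha_s(a)x-xa$ now gives $d=0$. Therefore $(1-p_s)x=0$ and $x_s^*x\in Z$.
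\end{proof}

Put $w_s=x_s^*\lambda_s$. By the lemma, $Zw_s$ is the set of elements of $\env(C)\lambda_s$ commuting with $\env(C)$. Hence
\[
w_sw_t\in Zw_{st},\qquad w_s^*\in Zw_{s^{-1}},\qquad \lambda_t(Zw_s)\lambda_t^*=Zw_{tst^{-1}} .
\]
So $M(C)$ is an invariant $C^*$-subalgebra with $Z$ in its center. Since $w_sw_s^*=w_s^*w_s=p_s$, we also get $p_sp_t\leq p_{st}$, $p_{s^{-1}}=p_s$ and $\alpha_t(p_s)=p_{tst^{-1}}$. Thus each $N_\xi$ is a subgroup, $N_{t\xi}=tN_\xi t^{-1}$, and each set $\{\xi:s\in N_\xi\}$ is clopen.

The fiber of $M(C)$ at $\xi$ is the closed span of the images of the $w_s$ with $s\in N_\xi$. These form a projective unitary representation of $N_\xi$, say with cocycle $\sigma_\xi$. The state $\xi\circ E$ factors through the fiber and vanishes on $w_s$ for $s\neq e$. The fiber therefore lies between the full and the reduced twisted group algebra, and it equals $C^*(N_\xi,\sigma_\xi)$ when $N_\xi$ is amenable.

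\subsection*{Pure States and the Double}
We refer to \cite{Dixmier} for standard facts on the pure state space $P(C)$. The GNS map $P(C)\to\widehat C$ is continuous and open, its fibers are the orbits of the unitary group, and pure states in different fibers are at distance $2$. The space $\widehat C$ is compact, and all $\Gamma$-orbits in it are dense if $C$ is $\Gamma$-simple. We write $\Gamma_\phi$ for the stabilizer of the class of the GNS representation of $\phi$.

For $\phi\in P(C)$, consider the convex set
\[
\cF_\phi=\{a\in C:0\leq a\leq1,\ \phi(a)=1\}.
\]
Since $\ker\phi$ is the sum of the left kernel of $\phi$ and its adjoint, $\phi$ is the only state equal to $1$ on $\cF_\phi$. By compactness and convexity, every neighborhood of $\phi$ contains $\{\psi:\psi(a)\geq1-\delta\}$ for some $a\in\cF_\phi$ and $\delta>0$.

\begin{lemma}\label{lem:product}
Let $R$ and $S$ be commuting invariant $C^*$-subalgebras of a $\Gamma$-algebra $D$, and suppose that $S$ has no invariant ideals other than $0$ and $S$.
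\begin{enumerate}
\item If $b\in S$ is annihilated by an essential ideal of $R$, then $b=0$.
\item Let $\phi\in P(R)$ and $\psi\in P(S)$. Suppose that $ab\neq0$ whenever $a\in R_+$ and $b\in S_+$ satisfy $\phi(a)>0$ and $\psi(b)>0$. Then $D$ has a state $\chi$ with $\chi(ab)=\phi(a)\psi(b)$ for all $a\in R$ and $b\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The intersection of two essential ideals is essential. So the elements $b$ in question form an invariant algebraic ideal of $S$. It does not contain $1$, so its closure is proper, hence zero.

(2) Let $a\in\cF_\phi$ and $b\in\cF_\psi$. For every $t<1$ we have $(a-t)_+(b-t)_+\neq0$. Thus $(1,1)$ lies in the joint spectrum of $a$ and $b$, and some state of $D$ equals $1$ at both. By convexity of $\cF_\phi$ and $\cF_\psi$ and compactness, some state $\chi$ equals $1$ on $\cF_\phi\cup\cF_\psi$. It extends $\phi$ and $\psi$. For $b\in S$ with $0\leq b\leq1$, the positive functional $a\mapsto\chi(ab)$ on $R$ is dominated by the pure state $\phi$, so it equals $\psi(b)\phi$.
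\end{proof}

Let $W=\prod_{\pi\in\widehat C}B(H_\pi)$ be the atomic part of $C^{**}$. It contains $C$ and $\cH=\bigoplus_\pi\mathrm{HS}(H_\pi)$. For $a\in W$, let $\ell(a)$ and $r(a)$ denote left and right multiplication by $a$ on $\cH$, so that $C^\Delta=C^*(\ell(C),r(C))$. The normal extension of $\alpha_s$ to $W$ preserves minimal projections, hence restricts to a unitary $U_s$ of $\cH$. We have
\begin{gather*}
U_s\ell(a)U_s^*=\ell(\alpha_s(a)),\qquad U_sr(a)U_s^*=r(\alpha_s(a)),\\
U_sU_t=\ell(u(s,t))\,r(u(s,t)^*)\,U_{st}.
\end{gather*}
With the automorphisms $\Ad U_s$ and the cocycle $U_sU_tU_{st}^*$, the double is a $C$-algebra. It acts irreducibly on each $\mathrm{HS}(H_\pi)$. For $\phi\in P(C)$, the rank one projection onto the GNS vector gives a pure state $\phi^\Delta$ of $C^\Delta$ with $\phi^\Delta(\ell(a)r(b))=\phi(a)\phi(b)$.

\begin{lemma}\label{lem:double}
If $C$ is $\Gamma$-simple, then so is $C^\Delta$.
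\end{lemma}
\begin{proof}
Let $I$ be a proper invariant ideal of $C^\Delta$. Both $\ell(C)$ and $r(C)$ embed in $C^\Delta/I$. Let $\phi\in P(C)$, and suppose that $\ell(a)r(b)\in I$ for some $a,b\in C_+$ with $\phi(a),\phi(b)>0$. The ideals generated by $a$ and by $b$ have a nonzero intersection $\fa$, because primitive ideals are prime. We have $\ell(\fa)r(\fa)\subseteq I$. Also $\ell(\fa^\perp)r(\fa)=0$, since each irreducible representation vanishes on $\fa$ or on its annihilator $\fa^\perp$. As $\fa+\fa^\perp$ is essential, this contradicts Lemma~\ref{lem:product}(1).

By Lemma~\ref{lem:product}(2), every $\phi^\Delta$ vanishes on $I$. So $I$ acts as zero on every $\mathrm{HS}(H_\pi)$, and $I=0$.
\end{proof}

The next two lemmas are versions, for finitely many automorphisms at once, of the known link between proper outerness and freeness on the spectrum \cite{Kishimoto,OP}. The use of convexity of the numerical range follows \cite{Kishimoto}.

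\begin{lemma}\label{lem:local}
Let $T$ be a nonempty finite subset of some $N_\xi$. There are $\phi\in P(C)$ and unitaries $v_s\in C$ such that
\[
\re\chi(v_sx_s)>0.9
\]
for all $s\in T$ and all states $\chi$ on $\env(C)$ extending $\phi$. Moreover, $T$ fixes every point of a nonempty open subset of $\widehat C$.
\end{lemma}
\begin{proof}
We claim that for some $\pi\in\widehat C$, every u.c.p.\ extension $\Psi\colon\env(C)\to B(H_\pi)$ of $\pi$ satisfies $\|\Psi(x_s)\|>0.9$ for all $s\in T$. Otherwise, choose for each $\pi$ an extension $\Psi_\pi$ violating this. By essentiality, $\bigoplus_\pi\Psi_\pi$ is completely isometric. But the column $(x_s)_{s\in T}$ has squared norm $\|\sum_{s\in T}p_s\|=|T|$, while its image has squared norm at most $|T|-0.19$. This proves the claim.

Fix such a $\pi$. Each $\Psi(x_s)$ intertwines $\pi$ and $\pi\circ\alpha_s$, so it is a scalar multiple of a unitary $V_s$ which does not depend on $\Psi$. Let $\phi$ be the state given by a unit vector $\eta\in H_\pi$. Kadison transitivity provides unitaries $v_s\in C$ with $\pi(v_s)V_s\eta=\eta$. Every extension $\chi$ of $\phi$ has the form $\langle\Psi(\cdot)\eta,\eta\rangle$: compress its GNS representation to the cyclic subspace for $C$. Hence $|\chi(v_sx_s)|=\|\Psi(x_s)\|>0.9$. The values $\chi(v_sx_s)$ form a compact convex set. Multiplying $v_s$ by a scalar so that the point of least modulus is positive gives the first assertion.

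By compactness, the inequalities persist for all states $\chi$ whose restriction $\psi$ to $C$ is close enough to $\phi$. If such a $\psi$ is pure, the same compression sends $x_s$ to a nonzero intertwiner, so $T\subseteq\Gamma_\psi$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $C$ be separable and $\Gamma$ countable. Then each set $\{\phi\in P(C):s\in\Gamma_\phi\}$ is Borel. There is a comeager subset $P_0$ of the Polish space $P(C)$ such that for every $\phi\in P_0$, the group $\Gamma_\phi$ is contained in some $N_\xi$.
\end{lemma}
\begin{proof}
For $s\in\Gamma$ and $v$ in a fixed countable dense set of unitaries, consider the closed set
\[
\Sigma(s,v)=\{\psi\in P(C):\|\psi\circ\Ad v\circ\alpha_s-\psi\|\leq1\}.
\]
We have $\{\phi:s\in\Gamma_\phi\}=\bigcup_v\Sigma(s,v)$. Let $P_0$ be the complement of the union of the boundaries of all the $\Sigma(s,v)$.

Let $\phi\in P_0$ and let $T\subseteq\Gamma_\phi$ be finite. For suitable $v_s$, the set $\bigcap_{s\in T}\Sigma(s,v_s)$ is a neighborhood of $\phi$. It therefore contains all pure $\psi$ with $\psi(a)\geq1-\delta$, for some $a\in\cF_\phi$ and $\delta>0$. Put $f=(a-1+\delta)_+\neq0$.

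Fix $s\in T$ and put $\theta=\Ad v_s\circ\alpha_s$. Suppose that $\pi\in\widehat C$ and $\pi(f)\neq0$. Every unit vector $\eta\in\overline{\pi(f)H_\pi}$ gives a state in $\Sigma(s,v_s)$. So $\pi\circ\theta=\Ad V_\pi\circ\pi$ for some unitary $V_\pi$, and $2(1-|\langle V_\pi\eta,\eta\rangle|^2)^{1/2}\leq1$ for all these $\eta$. In particular, $|\langle V_\pi\eta,\eta\rangle|\geq1/2$. By the Toeplitz--Hausdorff theorem, we can multiply $V_\pi$ by a scalar so that $\re\langle V_\pi\eta,\eta\rangle\geq1/2$ for all these $\eta$. Set $V_\pi=0$ if $\pi(f)=0$. Then $V=(V_\pi)\in W$ satisfies
\[
Vc=\theta(c)V\quad(c\in C),\qquad \re(fVf)\geq f^2/2 .
\]
Let $x$ be the image of $V$ under a u.c.p.\ map $W\to\env(C)$ fixing $C$. It satisfies the same two relations. Lemma~\ref{lem:intertwine}, applied to $v_s^*x$, gives $(1-p_s)x=0$, and hence $(1-p_s)f=0$.

This holds for all $s\in T$, so $\prod_{s\in T}p_s\neq0$. Compactness of $\Omega(C)$ finishes the proof.
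\end{proof}

\subsection*{Tight Inclusions}
\begin{definition}
Let $B$ be an invariant $C^*$-subalgebra of a $\Gamma$-algebra $B'$. The inclusion is \emph{tight} if the following holds. Whenever $J$ is a maximal invariant ideal of $B$, and $J_1,J_2$ are invariant ideals of $B'$ with $J_k\cap B\subseteq J$, the ideal of $B'$ generated by $J$, $J_1$ and $J_2$ is proper.
\end{definition}

For a tight inclusion, $J'\mapsto J'\cap B$ is a bijection from $I_{\max}(B',\Gamma)$ onto $I_{\max}(B,\Gamma)$. Indeed, given $J'\in I_{\max}(B',\Gamma)$, choose a maximal invariant ideal $J\supseteq J'\cap B$. Taking $J_1=J_2=J'$ gives $J\subseteq J'$, so the map is well defined. Taking $J_1=J_2=0$ shows that it is onto. Two maximal invariant ideals with the same image have a proper sum, so they coincide.

The following strengthens the lemmas on lifting proper ideals to $A_Y\cp$ in \cite{BKKO,BryderKennedy}.

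\begin{lemma}\label{lem:tightY}
The inclusions $A\subseteq A_Y$ and $A\cp\subseteq A_Y\cp$ are tight. An ideal $J'$ of $A_Y\cp$ is $E$-proper if and only if $J'\cap(A\cp)$ is.
\end{lemma}
\begin{proof}
Write $B\subseteq B'$ for either inclusion, and let $J,J_1,J_2$ be as in the definition. A state $\varphi$ on $B$ vanishing on $J$ extends to states $\varphi_k$ on $B'$ vanishing on $J_k$. The limits $\psi_k$ from Lemma~\ref{lem:contract} vanish on $J$ and on $J_k$, and they agree on $B$. Each of $C(Y)B$ and $BC(Y)$ spans a dense subspace of $B'$. Hence $\psi_1=\psi_2$, and this state vanishes on the ideal generated by $J$, which is the closed span of $C(Y)JC(Y)$. This proves tightness.

Suppose that $J'\cap(A\cp)$ is annihilated by a state supported on $\{e\}$. Extend it to a state vanishing on $J'$ and apply Lemma~\ref{lem:contract}. The limit $\psi$ vanishes on $J'$, and $\psi(fa\lambda_s)=f(y)\psi(a\lambda_s)=0$ for $f\in C(Y)$, $a\in A$ and $s\neq e$. So $J'$ is $E$-proper. The converse follows by restricting a state.
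\end{proof}

\begin{lemma}\label{lem:unit}
Let $B\subseteq B'$ be either $A\subseteq A\cp$ or $M(C)\subseteq\env(C)\cp$. Let $L$ be a proper invariant ideal of $B$, and let $J'$ be an ideal of $B'$ with $J'\cap B\subseteq L$. Then $L$ and $J'$ generate a proper ideal of $B'$.
\end{lemma}
\begin{proof}
In both cases, the ideal generated by $L$ is the closed span of $LB'$. Suppose that it contains an element $k$ with $1-k\in J'$. An approximate unit $(l_i)$ of $L$ satisfies $(1-l_i)k\to0$, so $l_i\to1$ in $B'/J'$. Since $B/(J'\cap B)\to B'/J'$ is isometric and $J'\cap B\subseteq L$, we get $1\in L$, a contradiction.
\end{proof}

The next proof uses pseudo-expectations, that is, u.c.p.\ maps into the injective envelope, as in \cite{KS,Zarikian}.

\begin{prop}\label{prop:tightM}
Let $C$ be $\Gamma$-simple, let $B'=\env(C)\cp$, and let $B$ be either $C\cp$ or $M(C)$. Then $B\subseteq B'$ is tight. A maximal ideal of $B'$ which has zero intersection with $B$ is zero.
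\end{prop}
\begin{proof}
Write $R=\env(C)$, and let $J,J_1,J_2$ be as in the definition of tightness. For the last assertion, it suffices to show that $J=0$ implies $J_k=0$.

Suppose first that $B=C\cp$. Since $J\cap C=0$, injectivity gives a u.c.p.\ map $\Phi\colon B\to R$ which fixes $C$ and vanishes on $J$. It extends to u.c.p.\ maps $\Phi_k\colon B'\to R$ vanishing on $J_k$. By rigidity these are conditional expectations. Each of $RB$ and $BR$ spans a dense subspace of $B'$. So $\Phi_1=\Phi_2$, and this map vanishes on the ideal generated by $J$, $J_1$ and $J_2$. If $J=0$, we may take $\Phi=E$. Then $\Phi_k=E$, and $J_k=0$ by faithfulness.

Now let $B=M(C)$. By Lemma~\ref{lem:unit}, we may enlarge $J_k$ and assume that $J_k\cap B=J$. Then $R$ and $B/J$ are commuting $\Gamma$-simple subalgebras of $B'/J_k$. Let $\phi\in P(R)$ and $\psi\in P(B/J)$ restrict to the same character of $Z$. Such pairs exist, since $Z$ is central in both algebras.

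We check the hypothesis of Lemma~\ref{lem:product}(2). Suppose that $a\in R_+$, $b\in(B/J)_+$, $\phi(a)>0$ and $ab=0$ in $B'/J_k$. Let $\fa$ be the ideal of $R$ generated by $a$, and let $z\in Z$ be the central cover of $a$. The essential ideal $\fa+(1-z)R$ annihilates $zb$, so $zb=0$ by Lemma~\ref{lem:product}(1). Since $\psi(z)=\phi(z)=1$, we obtain $\psi(b)=0$, as required.

Let $D\subseteq B'$ be the $C^*$-algebra generated by $R$ and $B$. We have shown that $ab\mapsto\phi(a)\psi(b)$ defines a state on $D$ which vanishes on
\[
L=(J_1\cap D)+(J_2\cap D).
\]
Thus $L$ is a proper invariant ideal of $D$, and $L\cap R=0$. By injectivity, there is a conditional expectation $\Phi\colon D\to R$ vanishing on $L$. It extends to conditional expectations $\Phi_k\colon B'\to R$ vanishing on $J_k$. By Lemma~\ref{lem:intertwine},
\begin{equation}\label{eq:determined}
\Phi_k(\lambda_s)=p_s\Phi_k(\lambda_s)=\Phi(x_sw_s).
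\end{equation}
So $\Phi_1=\Phi_2$, and the ideal $J_1+J_2$, which contains $J$, is proper.

Finally, suppose that $J=0$. Let $\phi\in P(R)$ and $\xi=\phi|_Z$. The state $\xi\circ E$ on $B$ factors through the fiber at $\xi$, so it is a limit of convex combinations of pure states $\psi$ extending $\xi$. Hence the state $\phi\circ E|_D$, which sends $ab$ to $\phi(a)\xi(E(b))$, vanishes on $L$. As $\phi$ is arbitrary, we may take $\Phi=E|_D$. Then \eqref{eq:determined} gives $\Phi_k=E$, and so $J_k=0$.
\end{proof}

With these preparations, we turn to the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $J$ be a maximal ideal, and choose $I\in I_{\max}(A,\Gamma)$ containing $J\cap A$. Lemma~\ref{lem:unit} gives $I\subseteq J$, so $J\cap A=I$. Conversely, given $I\in I_{\max}(A,\Gamma)$, any maximal ideal containing $\iota(I)$ restricts to $I$.

Take a state on $A\cp$ vanishing on $J$, extend it to $A_Y\cp$, apply Lemma~\ref{lem:contract}, and restrict the limit to $A\cp$. The resulting state vanishes on $J$ and is supported on the amenable group $\Gamma_y$. As $(A\cp)/J$ is a quotient of the full crossed product of $A/I$, this state factors through $(A/I)\cp$. Hence $J+\iota(I)$ is proper, and $\iota(I)\subseteq J$.

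(2) By Lemma~\ref{lem:tightY}, exactly one maximal invariant ideal $\tilde I$ of $A_Y$ contains $I$. This is the first assertion, and $Q_I=A_Y/\tilde I$. The image of $C(Y)$ commutes with $Q_I$, so it is central in $\env(Q_I)$. Each $\xi\in\Omega(Q_I)$ therefore restricts to some $\ev_y$. Inner automorphisms fix the center, so $N_\xi$ fixes $\xi$, and $N_\xi\subseteq\Gamma_y$ is amenable. The fiber of $M(Q_I)$ at $\xi$ is thus $C^*(N_\xi,\sigma_\xi)$.

By Lemma~\ref{lem:tightY} and part (1) for $A_Y$, intersection with $A\cp$ matches the maximal ideals $J'$ of $A_Y\cp$ such that $J'\cap A_Y=\tilde I$ with the maximal ideals $J$ of $A\cp$ such that $J\cap A=I$. By part (1) again, these $J'$ are precisely the preimages of the maximal ideals of $Q_I\cp$. Proposition~\ref{prop:tightM} supplies the remaining bijections
\[
I_{\max}(Q_I\cp)\longleftarrow I_{\max}(\env(Q_I)\cp)\longrightarrow I_{\max}(M(Q_I),\Gamma),
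\]
both given by intersection.

(3) Let $J$, $J'$ and $L\in I_{\max}(M(Q_I),\Gamma)$ correspond to each other. We have $J=\iota(I)$ if and only if $J$ is $E$-proper. By Lemma~\ref{lem:tightY}, this holds if and only if $J'=\iota(\tilde I)$, that is, the image of $J'$ in $Q_I\cp$ is zero. By Proposition~\ref{prop:tightM}, this is equivalent to $L=0$. So $\iota(I)$ is maximal exactly when $0$ is a maximal invariant ideal of $M(Q_I)$. The last assertion now follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
(a)$\Rightarrow$(b). The double is a $C$-algebra, and it is $\Gamma$-simple by Lemma~\ref{lem:double}.

(c)$\Rightarrow$(a). Let $A$ be a $C$-algebra and $J$ a proper ideal of $A\cp$. We show that $J$ is $E$-proper. Since $J\cap C=0$, there is a u.c.p.\ map $\Phi\colon A\cp\to\env(C)$ which fixes $C$ and vanishes on $J$. For $d\in C'\cap A$ and $c\in C$ we have $\Phi(d\lambda_s)c=\alpha_s(c)\Phi(d\lambda_s)$. The products $cd$ span a dense subspace of $A$, so Lemma~\ref{lem:intertwine} gives $\Phi(A\lambda_s)\subseteq p_s\env(C)$. Composing $\Phi$ with a pure state, we obtain a state $\varphi$ which vanishes on $J$ and is supported on some $N_\xi$.

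Apply Lemma~\ref{lem:contract} to an extension of $\varphi$, and pass to a subnet so that $t_i\xi\to\xi'$. Since $t_i\varphi$ is supported on $N_{t_i\xi}$, the state $\psi=\lim t_i\varphi$ is supported on $K=N_{\xi'}\cap\Gamma_y$. This group is amenable, so by (c) it is not confined. Choose a net $(g_j)$ such that each $s\neq e$ eventually lies outside $g_jKg_j^{-1}$. Any cluster point of $(g_j\psi)$ vanishes on $J$ and is supported on $\{e\}$.

(b)$\Rightarrow$(c). Assume (b), and suppose that (c) fails. By Lemma~\ref{lem:confined}, some $N_\xi\smallsetminus\{e\}$ contains a finite set $T$ meeting every $\Gamma_y$. Choose $\phi$ and $v_s$ as in Lemma~\ref{lem:local}.

Represent $C^\Delta\otimes C(Y)$ on $\cH\otimes\ell^2(Y)$, and send $\lambda_s$ to $U_s\otimes\tau_s$, where $\tau_s\delta_y=\delta_{sy}$. The vectors $\eta\otimes\delta_y$ are total, and their states are supported on the amenable groups $\Gamma_y$. So we obtain a representation $\rho$ of the reduced crossed product. By (b), $\ker\rho$ has zero intersection with $C^\Delta\cp$. By Lemma~\ref{lem:tightY}, the invariant ideal $I=\overline{E(\ker\rho)}$ of $C^\Delta\otimes C(Y)$ is proper. Thus $I\cap C^\Delta=0$, and $\phi^\Delta$ extends to a pure state $\chi$ of $C^\Delta\otimes C(Y)$ vanishing on $I$. Its restriction to $C(Y)$ is some $\ev_y$. Since $\chi\circ E$ vanishes on $\ker\rho$, there is a state $\varphi$ on $B(\cH\otimes\ell^2(Y))$ with $\varphi\circ\rho=\chi\circ E$. Put $\varphi_0=\varphi(\,\cdot\otimes1)$.

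Pick $s\in T\cap\Gamma_y$, and set $\theta=\Ad v_s\circ\alpha_s$ and $V=\ell(v_s)r(v_s^*)U_s$. Then $V\eta=\theta(\eta)$ for $\eta\in\cH$. Let $q\in C(Y)$ be the indicator function of the fixed point set of $s$. We have $\varphi(1\otimes q)=1$ and $\tau_sq=q$, so
\begin{equation}\label{eq:zero}
\varphi_0(V)=\varphi(V\otimes\tau_s)=\chi\bigl(E(\ell(v_s)r(v_s^*)\lambda_s)\bigr)=0 .
\end{equation}

Let $\Psi\colon\env(C)\to W$ be a u.c.p.\ map fixing $C$, and put $m=\Psi(v_sx_s)$. This contraction satisfies $cm^*=m^*\theta(c)$ for $c\in C$, and by normality for $c\in W$. Taking $c\in\cH$ gives $r(m^*)=\ell(m)^*V$. Both $\varphi_0\circ\ell\circ\Psi$ and $\varphi_0\circ r\circ\Psi$ are states on $\env(C)$ extending $\phi$. So $\varphi_0(\ell(m))$ and $\varphi_0(r(m^*))$ have real part greater than $0.9$. By \eqref{eq:zero} and the Cauchy--Schwarz inequality,
\begin{align*}
0.9<|\varphi_0(r(m^*))|&=\bigl|\varphi_0\bigl((\ell(m)-1)^*V\bigr)\bigr|\\
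&\leq\bigl(2-2\re\varphi_0(\ell(m))\bigr)^{1/2}<\sqrt{0.2},
\end{align*}
a contradiction.

(d)$\Rightarrow$(c). Suppose that (c) fails, and take $T$ as above. By Lemma~\ref{lem:local}, $T$ fixes a nonempty open subset of $\widehat C$ pointwise. The orbit of any $\pi\in\widehat C$ meets this set, so some conjugate $H$ of $\Gamma_\pi$ contains $T$. For $y\in Y$, the group $H\cap\Gamma_y$ is amenable, and each of its $H$-conjugates $H\cap\Gamma_{hy}$ meets $T$. By Lemma~\ref{lem:confined} applied to $H$, the action on $\partial_FH$ is not free. So $\Gamma_\pi$ is not $C^*$-simple, and (d) fails.

Finally, assume (c), with $C$ separable and $\Gamma$ countable. We adapt the category argument of Bray and Kennedy to $P(C)$. For a nonempty finite set $F\subseteq\Gamma\smallsetminus\{e\}$, let $\mathcal W_F$ be the set of subgroups $H\leq\Gamma$ which have an amenable subgroup all of whose $H$-conjugates meet $F$. Each $\mathcal W_F$ is closed in $\{0,1\}^\Gamma$ \cite[Section~2]{BrayKennedy}, and every subgroup which is not $C^*$-simple lies in some $\mathcal W_F$ \cite{Kennedy}. By Lemma~\ref{lem:generic}, the sets $P_F=\{\phi\in P(C):\Gamma_\phi\in\mathcal W_F\}$ are Borel. It suffices to show that they are meager.

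Suppose that $P_F$ is not meager. The largest open set $O$ in which it is comeager is then nonempty. Like $P_F$, the set $O$ is invariant under inner automorphisms, so it is the preimage of an open subset of $\widehat C$. By minimality and compactness of $\widehat C$, there is a finite set $F'\subseteq\Gamma$ such that every pure state is moved into $O$ by an element of $F'$. By the Baire category theorem, we can choose $\phi\in P_0$ with $g\phi\notin O\smallsetminus P_F$ for all $g\in\Gamma$. Put $H=\Gamma_\phi$, and let $K\leq H$ be the stabilizer of a point of $\partial_FH$.

Given $g\in\Gamma$, choose $t\in F'$ with $(tg)\phi\in O$. Then $(tg)H(tg)^{-1}\in\mathcal W_F$. By Lemma~\ref{lem:confined} applied to $H$, the group $K$ meets $(tg)^{-1}F(tg)$. Thus every conjugate $gKg^{-1}$ meets the finite set $\bigcup_{t\in F'}t^{-1}Ft$. So $K$ is amenable and confined in $\Gamma$. By Lemma~\ref{lem:generic} it lies in some $N_\xi$, contrary to (c).
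\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We work with groups $G$ having a distinguished central element $z$ of order two. Call a representation or a normalized trace of $G$ \emph{odd} if it sends $z$ to $-1$. The algebra $C^*_-(G)=\frac{1-z}{2}C^*(G)$ is the twisted group algebra of $G/\langle z\rangle$ for a $\{\pm1\}$-valued cocycle, obtained by choosing coset representatives.

Suppose that $G$ is a finite $2$-group and that $m\geq2$ is a power of $2$. We construct a finite $2$-group $G'\supseteq G$, in which $z$ remains central, with two properties.
\begin{enumerate}
\item[(i)] The restriction to $G$ of any odd irreducible representation of $G'$ contains all odd irreducible representations of $G$.
\item[(ii)] For every odd trace $\chi$ of $G$, there is an odd trace $\chi'$ of $G'$ with $\chi'(g)=(1-1/m)\chi(g)$ for $g\in G\smallsetminus\langle z\rangle$.
\end{enumerate}

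Put $H=G/\langle z\rangle$ and $S=H\times\mathbb Z/m$. The wreath product $H\wr\mathbb Z/m$ acts on $S$: the $j$th copy of $H$ translates the block $H\times\{j\}$, and $\mathbb Z/m$ permutes the blocks cyclically. Let
\[
\Lambda=\{\pm1\}^S\rtimes(H\wr\mathbb Z/m),
\]
a $2$-group of signed permutation matrices on $\ell^2(S)$, with distinguished element $-1$. Let $\theta\colon G\to\Lambda$ be the quotient map onto the copy of $H$ acting on $H\times\{0\}$. Define
\[
G'=(G\times\Lambda)/\langle(z,-1)\rangle .
\]
The homomorphism $g\mapsto[g,\theta(g)]$ is injective, because $\theta(z)=1\neq-1$. It sends $z$ to the central element $[z,1]=[e,-1]$. We use it to regard $G$ as a subgroup of $G'$.

An odd irreducible representation of $G'$ has the form $\pi\otimes\rho$, with $\pi$ and $\rho$ odd representations of $G$ and $\Lambda$. The characters of $\{\pm1\}^S$ are indexed by subsets of $S$, and those occurring in $\rho$ correspond to subsets of odd cardinality. Such a subset meets some block in an odd number of points. After a cyclic shift, we find an eigenvector whose subset has odd intersection with $H\times\{0\}$. The stabilizer of this subset in $H$ acts freely on that intersection. Being a $2$-group, it is trivial. So the $H$-translates of the eigenvector are orthogonal, and $\rho\circ\theta$ contains the regular representation of $H$. Therefore $\pi\otimes(\rho\circ\theta)$ contains $\operatorname{Ind}_{\langle z\rangle}^G(\pi|_{\langle z\rangle})$, and (i) follows by Frobenius reciprocity.

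For (ii), set $\chi'[g,l]=\chi(g)\operatorname{tr}(l)$, where $\operatorname{tr}$ is the normalized trace on $B(\ell^2(S))$. For $g\notin\langle z\rangle$, the permutation $\theta(g)$ moves exactly the points of one block, so $\operatorname{tr}(\theta(g))=1-1/m$.

Start with $G_1=\langle z\rangle\times\langle g_0\rangle\cong(\mathbb Z/2)^2$ and the odd character $\chi_1$ with $\chi_1(g_0)=1$. Obtain $(G_{n+1},\chi_{n+1})$ from $(G_n,\chi_n)$ using $m=2^n$. Put $G_\infty=\bigcup_nG_n$ and $\Gamma=G_\infty/\langle z\rangle$. Then $\Gamma$ is locally finite, hence amenable, and
\[
A=C^*_-(G_\infty)=\overline{\textstyle\bigcup_nC^*_-(G_n)}
\]
is an AF algebra of the form $C^*_r(\Gamma,\sigma)$. A nonzero ideal meets some $C^*_-(G_n)$ nontrivially, so by (i) it contains $C^*_-(G_{n+1})$. Thus $A$ is simple. By (ii), the $\chi_n$ converge pointwise to an odd trace $\chi$, which we view as a tracial state on $A$, with
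\[
\chi(g_0)=\prod_{n\geq1}(1-2^{-n})>0 .
\]
The canonical trace vanishes at $g_0$, so $A$ has at least two tracial states.

Let $v_s\in A$ be the canonical unitaries, chosen so that $v_{s_0}$ is the image of $g_0$ for $s_0=g_0\langle z\rangle$. Consider the untwisted action $\alpha_s=\Ad v_s$. The unitaries $w_s=v_s^*\lambda_s\in A\cp$ commute with $A$ and satisfy $w_sw_t=\overline{\sigma(s,t)}w_{st}=\sigma(s,t)w_{st}$. So $a\otimes v_s\mapsto aw_s$ defines a surjection from the simple algebra $A\otimes A$ onto $A\cp$, which must be an isomorphism. Under it, $\lambda_s$ corresponds to $v_s\otimes v_s$. Since $\chi$ is a trace, $\Phi=\mathrm{id}\otimes\chi$ is an equivariant conditional expectation onto $A$.

The unitary $w=w_{s_0}$ satisfies $E(w)=0$ and $\Phi(w)=\chi(g_0)1$, so $\Phi\neq E$. Moreover, $\Phi$ sends every average of $w$ appearing in the statement to $\chi(g_0)1$. Each such average therefore has norm at least $\chi(g_0)$.
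\end{proof}

\begin{thebibliography}{BKKO17}

\bibitem[AHS23]{AHS} T.~Amrutam, I.~Hirshberg and A.~Seth, \emph{Powers averaging for actions on $C(X)$-algebras}, arXiv:2312.07702.

\bibitem[AKN26]{AKN} T.~Amrutam, F.~Khosravi and Z.~Naghavi, \emph{Unique equivariant pseudo expectation and generalized Powers averaging for crossed product}, arXiv:2609.35567.

\bibitem[AU22]{AU} T.~Amrutam and D.~Ursu, \emph{A generalized Powers averaging property for commutative crossed products}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[BO16]{BO} E.~B\'edos and T.~Omland, \emph{On reduced twisted group $C^*$-algebras that are simple and/or have a unique trace}, arXiv:1606.02637.

\bibitem[Bol26]{Boldrini} P.~Boldrini, \emph{A characterization of simplicity of reduced groupoid $C^*$-algebras}, arXiv:2609.21553.

\bibitem[BK26]{BrayKennedy} T.~Bray and M.~Kennedy, \emph{Simplicity of reduced crossed products}, arXiv:2608.17025.

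\bibitem[BKKO17]{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem[BBLS24]{BBLS} K.~A.~Brix, C.~Bruce, K.~Li and E.~Scarparo, \emph{Maximal ideals of reduced group $C^*$-algebras and Thompson's groups}, arXiv:2403.13645.

\bibitem[BK18]{BryderKennedy} R.~S.~Bryder and M.~Kennedy, \emph{Reduced twisted crossed products over $C^*$-simple groups}, Int. Math. Res. Not. (2018); arXiv:1602.01533.

\bibitem[Dix77]{Dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[Exe17]{Exel} R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

\bibitem[GU23]{GU} S.~Geffen and D.~Ursu, \emph{Simplicity of crossed products by FC-hypercentral groups}, arXiv:2304.07852.

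\bibitem[Haa15]{Haagerup} U.~Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, arXiv:1509.05880.

\bibitem[Ham79]{Hamana} M.~Hamana, \emph{Injective envelopes of $C^*$-algebras}, J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem[KK17]{KK} M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem[Kaw17]{Kawabe} T.~Kawabe, \emph{Uniformly recurrent subgroups and the ideal structure of reduced crossed products}, arXiv:1701.03413.

\bibitem[Ken20]{Kennedy} M.~Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020); arXiv:1509.01870.

\bibitem[KKS25]{KKS} M.~Kennedy, L.~Kroell and C.~F.~Sehnem, \emph{Primality and the ideal intersection property for reduced crossed products}, arXiv:2504.14454.

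\bibitem[KS19]{KS} M.~Kennedy and C.~Schafhauser, \emph{Noncommutative boundaries and the ideal structure of reduced crossed products}, Duke Math. J. \textbf{168} (2019), 3215--3260.

\bibitem[Kis81]{Kishimoto} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $C^*$-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem[OP82]{OP} D.~Olesen and G.~K.~Pedersen, \emph{Applications of the Connes spectrum to $C^*$-dynamical systems, III}, J. Funct. Anal. \textbf{45} (1982), 357--390.

\bibitem[Oza14]{Ozawa} N.~Ozawa, \emph{Lecture on the Furstenberg boundary and $C^*$-simplicity}, lecture notes, 2014.

\bibitem[Zar19]{Zarikian} V.~Zarikian, \emph{Unique expectations for discrete crossed products}, Ann. Funct. Anal. \textbf{10} (2019).

\end{thebibliography}

\end{document}
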